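# Escape time laws at threshold in the kicked Van der Waals model for exothermic reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold limit of the escape time distribution for a classical model of an ultracold exothermic reaction. A particle with $d$ degrees of freedom moves in a well with an attractive $r^{-n}$ tail and receives periodic random momentum kicks near the centre. Earlier studies of the case $d=2$, $n=6$ used simulations or assumed statistical decay. For short kick periods, we prove that the statistical exponential law holds at threshold if and only if $(n-2)(d-2)\ge4$. Otherwise the escape time converges to an explicit nonexponential law that is independent of the kicks and of the short-range potential. In the planar Van der Waals model, the decay rate is a universal multiple of the frequency of the outer periodic orbit and lies strictly between the two natural statistical rates. The model with 3 degrees of freedom is critical: its decay is exponential, with a lifetime of order $E^{-2/3}\log(1/E)$.

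## 1 Introduction

Reactions between ultracold molecules, such as

$$2\,\mathrm{KRb}\to[\mathrm{K_2Rb_2}]^{*}\to \mathrm{K_2}+\mathrm{Rb_2},$$

pass through a complex bound by about 4000 K and release only about 14 K [1,2]. The lifetime of the complex is therefore an escape problem close to threshold.

Soley and Heller [2] modelled the complex as a particle in a planar Van der Waals well, the "cauldron", with random momentum kicks in place of the many-body forces. Assuming an ergodic population, they obtained a rate as a ratio of flux to volume and found the scaling $E^{2/3}$. Gonzalez Montoya and Wiggins [3] compared the kicked system with the integrable one and with one perturbed by Gaussian bumps. They computed the number $N(t)$ of particles remaining in the well. The three curves agree at short times, but only the kicked system empties. They left the model with 3 degrees of freedom for further study.

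The statistical (RRKM) theory predicts exponential decay. Its phase space formulation is due to Thiele [4] and was developed in [5]. Departures from it have been studied in simulations of bialkali collisions [6] and of roaming models [7]. Recent quantum calculations show that the long-range tail supports states outside the chaotic manifold [8]. Long excursions are also a familiar source of nonexponential lifetimes in the gravitational three-body problem; see [9] and its references. To our knowledge, neither the escape time distribution of the kicked model nor its decay rate has been derived from the dynamics.

In this work we derive both at threshold, for every $d\ge2$ and $n>2$, without a statistical hypothesis. The result is Theorem 1. Its proof uses the eigenvalue perturbation approach to small holes of Keller and Liverani [10,11]. Here the unperturbed dynamics changes with the energy, and the flight times diverge as the hole closes. The necessary uniform mixing estimate combines relaxation of directions with transport, an idea from hypocoercivity [12]. Related nonexponential hitting laws are known for fixed systems with an infinite invariant measure [13].

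Section 2 describes the model, and Section 3 relates $N(t)$ to the gap times. Section 4 analyses the phase space of the integrable and kicked systems. Section 5 contains the escape time laws and their consequences. We end with conclusions and remarks.

## 2 Model

We rescale time so that the mass is 1 and consider

$$H=\tfrac12|\mathbf p|^2+V(\mathbf q),\qquad V=V_0(r)+W(\mathbf q),\qquad V_0(r)=-\frac{c}{(r^2+b^2)^{n/2}},$$

where $\mathbf q\in\mathbb R^d$, $r=|\mathbf q|$, $d\ge2$, $n>2$ and $b,c>0$. The term $W$ is an optional short-range perturbation.

At energy $E>0$ we write $\mathbf p=v\omega$, with $v=\sqrt{2(E-V)}$ and $\omega\in S^{d-1}$. The flow $\phi_t$ preserves the Liouville measure $d\mu=v^{d-2}\,d\mathbf q\,d\omega$.

The kicks occur with period $\tau$, and the phase of the kick clock is uniformly distributed. At a kick time, a particle in the *core* $B_a=\{r<a\}$ has its direction $\omega$ replaced by a random direction $\omega'$.

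A circular orbit of radius $r$ in $V_0$ has energy

$$\mathcal E(r)=V_0+\tfrac12 rV_0'=\frac{c\,[(n-2)r^2-2b^2]}{2(r^2+b^2)^{n/2+1}}.$$

This function increases to a single maximum and then decreases to zero. We make three assumptions.

- **(A1)** There are $0<a_0<a$ and $E_1>0$ such that $\mathcal E>E_1$ on $[a_0,a]$. The function $W$ is smooth and supported in $r<a_0$, and $V<0$.
- **(A2)** The kicks are independent, and $\omega'$ has a bounded probability density $k(\omega\cdot\omega')$.
- **(A3)** The period satisfies $\tau\le\tau_0$. The constant $\tau_0>0$ depends only on $d,V,a_0,a,E_1$ and is fixed in Sections 4.2 and 4.3.

The kicked system of [3] has $d=2$, $n=6$, $W=0$, $a=5$, $b^2=110/2.9$ and $c=16130/2.9^3$ in atomic units. Its kick angles are uniform in $[-\pi/12,\pi/12]$. Since $\mathcal E(5)\approx161$ K, assumption (A1) covers the energies from 0.1 K to 100 K used there.

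Throughout, $0<E\le E_1$. Constants $C$ may depend on all the fixed data, including $\tau$, but not on $E$.

## 3 Gap times and the dividing surface

For $r\ge a_0$ the modulus $L$ of the angular momentum is conserved between kicks, and

$$r^2\dot r^2=\Lambda(r)^2-L^2,\qquad \Lambda^2=2r^2(E-V_0),\qquad(\Lambda^2)'=4r(E-\mathcal E).\tag{1}$$

Let $r_c>a$ be the largest root of $\mathcal E(r)=E$. Then $\Lambda$ decreases on $[a_0,r_c]$ and increases afterwards. Put

$$L_c=\Lambda(r_c),\qquad t_c=r_c^2/L_c.$$

The circular orbits of radius $r_c$ have period $2\pi t_c$ and form the outer normally hyperbolic invariant manifold. Their dividing surface is $r=r_c$, and a trajectory that crosses it outwards never returns. As $E\to0$,

$$r_c^n\sim\frac{(n-2)c}{2E},\qquad L_c^2\sim\frac{2n}{n-2}Er_c^2.\tag{2}$$

The outward flux through a sphere of the trajectories with angular momentum below $L$ is $|S^{d-1}||B^{d-1}|L^{d-1}$, where $B^{d-1}$ is the unit ball. The flux through the dividing surface, the enclosed volume and the RRKM lifetime are thus

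$$\Phi=|S^{d-1}||B^{d-1}|L_c^{d-1},\qquad\Omega=\mu\{r<r_c\},\qquad\bar T=\Omega/\Phi.$$

We start with the Liouville measure on $r<r_c$ and denote by $N(t)$ the expected measure that remains at time $t$. The *gap time* $T$ is the time spent in $r<r_c$ by a particle that enters with the flux distribution. The two are related by Thiele's identity [4,5],

$$N(t)=\Omega-\Phi\int_0^t\mathbb P(T>t')\,dt'.\tag{3}$$

This identity remains valid with kicks. Indeed, both the flow and the kicks preserve $\mu$ on the whole energy level, so the region always contains measure $\Omega$. At time $t$ this consists of the original particles and of those that have entered, at rate $\Phi$, and have not yet left.

## 4 Dynamics and phase space

### 4.1 Phase space of the integrable system

Outside the core the motion is integrable. We use the variables

$$\rho=r/r_c,\qquad\ell=L/L_c,\qquad u=\ell^{d-1},\qquad A_E(\rho)=\Lambda(r_c\rho)^2/L_c^2.$$

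The outward flux through $r=a$ is $\Phi\,du$, with $0<u<u_a=(\Lambda(a)/L_c)^{d-1}$.

A trajectory that leaves the core with $\ell<1$ reaches the dividing surface after a time $t_c\sigma_E$. One with $\ell>1$ returns to the core after a time $t_c\theta_E$. By (1),

$$\sigma_E=\int_{a/r_c}^1\frac{\rho\,d\rho}{\sqrt{A_E-\ell^2}},\qquad\theta_E=2\int_{a/r_c}^{\rho_\ell}\frac{\rho\,d\rho}{\sqrt{A_E-\ell^2}},\tag{4}$$

where $\rho_\ell<1$ solves $A_E=\ell^2$. We set $\theta_E=0$ for $u>u_a$. Writing $X=B_a\times S^{d-1}$ and decomposing the volume outside the core into trajectories, we obtain

$$\bar T=\frac{\mu(X)}{\Phi}+t_c\Big(2\int_0^1\sigma_E\,du+\int_1^\infty\theta_E\,du\Big).\tag{5}$$

By (2), $A_E$ converges in $C^2$ on compact subsets of $(0,\infty)$ to

$$A(\rho)=\frac{(n-2)\rho^2+2\rho^{2-n}}{n}.$$

This function is strictly convex, with $A(1)=1$, $A'(1)=0$ and $A''(1)=2\lambda^2$, where $\lambda=\sqrt{n-2}$. Let $\sigma$ and $\theta$ be the integrals (4) with $A$ in place of $A_E$ and with lower limit 0. Finally, put

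$$D=2-\tfrac12(n-2)(d-2),\qquad m=2\int_0^1\sigma\,du+\int_1^\infty\theta\,du.$$

**Proposition 1.** *As $E\to0$, the following hold.*

*(i) $\sigma_E\to\sigma$ and $\theta_E\to\theta$ pointwise. For every $\lambda_1<\lambda$ and all small $E$,*

$$\sigma_E,\ \theta_E\le C+\lambda_1^{-1}\log_+\frac1{|\ell-1|}.$$

*Moreover, $\theta=\lambda^{-1}\log\frac1{\ell-1}+O(1)$ as $\ell\downarrow1$.*

*(ii) If $D>0$, then $m<\infty$, $\Omega\to\infty$, $\bar T/t_c\to m$, and $\theta_E\to\theta$ in $L^1(du)$.*

*(iii) If $D\le0$, then $\bar T/t_c\to\infty$.*

*Proof.* For $r\ge a$, the function $\mathcal E$ is bounded below by a positive multiple of $r^{-n}$. By (1) and (2), $-A_E'\ge1$ whenever $\rho\ge a/r_c$ is below a fixed small number. Together with the $C^2$ convergence, this gives

$$-A_E'\ge C^{-1}(1-\rho)\ \text{ on }[a/r_c,1],\qquad -A_E'\ge2\lambda_1^2(1-\rho)\ \text{ on }[1-\eta,1],$$

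for some fixed $\eta>0$.

Put $x=1-\rho$ and $x_\ell=1-\rho_\ell$. For $\ell>1$ we obtain $A_E-\ell^2\ge C^{-1}(x^2-x_\ell^2)$, and the constant can be taken as $\lambda_1^2$ when $x\le\eta$. Hence $\theta_E\le C+2\lambda_1^{-1}\log(1/x_\ell)$. For $x_\ell\le\eta$ we also have $\ell^2-1\le Cx_\ell^2$, which proves the bound on $\theta_E$. For $\ell<1$ the same argument uses $A_E-\ell^2\ge\lambda_1^2x^2+1-\ell^2$ on $x\le\eta$.

These inequalities make the integrands in (4) uniformly integrable for fixed $\ell\ne1$, so the integrals converge. The expansion of $\theta$ follows from the substitution $A=1+\lambda^2y^2$, for which $\rho\,d\rho=-(1+O(y))\,dy$.

Next, integrating first in $u$ shows that the bracket in (5) equals

$$\frac{|S^{d-1}|}{|B^{d-1}|}\int_{a/r_c}^1\rho\,A_E^{(d-2)/2}\,d\rho.$$

The same formula with $A$ and lower limit 0 gives $m$. The integrands are bounded by $C\rho^{D-1}$, and the limiting integrand has this order at zero. If $D\le0$, Fatou's lemma proves (iii).

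If $D>0$, the bracket converges to $m<\infty$. By (2), $\Phi t_c\asymp r_c^D\to\infty$, so $\Omega\to\infty$ and $\bar T/t_c\to m$. Part (i) gives $\int\sigma_E\,du\to\int\sigma\,du$, and hence $\int\theta_E\,du\to\int\theta\,du$. Scheffé's lemma then gives convergence in $L^1$. ∎

### 4.2 Phase space of the kicked system

We now construct the map that takes one kick to the next. Let $v_{\max}$ bound the speed for $E\le E_1$. The first condition on $\tau_0$ is

$$\tau_0v_{\max}<a-a_0.$$

By (1), $\ddot r<0$ for $a_0\le r<r_c$. A particle moving inwards in this shell therefore continues until it reaches $r=a_0$. In particular, every passage through the core contains a kick.

Let $Y\subset X$ be the set of states that reach $r=a$ within time $\tau$. These states have $r>a_0$ and move outwards. They are parametrised by the exit point and the exit time $t_0\in(0,\tau]$, and $\mu$ is the product of the flux measure and $dt_0$. The *hole* is

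$$Y_0=\{x\in Y:\ell<1\},\qquad\mu(Y_0)=\tau\Phi.$$

We discard the null set $\ell=1$.

For $x\notin Y_0$, let $\Delta(x)$ be the first positive multiple of $\tau$ at which the trajectory is in $X$. For $x\in Y_0$, let $\Delta(x)$ be the time needed to reach the dividing surface. Thus

$$\Delta=\begin{cases}\tau&\text{on }X\setminus Y,\\ \tau\lceil(t_0+t_c\theta_E)/\tau\rceil&\text{on }Y\setminus Y_0,\\ t_0+t_c\sigma_E&\text{on }Y_0.\end{cases}\tag{6}$$

On $Y\setminus Y_0$, the average of $\Delta$ over $t_0$ is $t_c\theta_E+\tau$. Since $\mu(Y)=\tau\Phi u_a$, equation (5) gives

$$\frac1{\tau\Phi}\int_{X\setminus Y_0}\Delta\,d\mu=\bar T-2t_c\int_0^1\sigma_E\,du-\tau.\tag{7}$$

Let $\iota(\mathbf q,\omega)=(\mathbf q,-\omega)$. The first return map $x\mapsto\phi_{\Delta(x)}x$ preserves $\mu$. By time reversal, it is a bijection from $X\setminus Y_0$ onto $X\setminus\iota Y_0$. We extend it by $\iota$ on $Y_0$ and obtain a measure-preserving bijection $f$ of $X$.

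Time reversal also describes the particles that enter through the dividing surface. They receive their first kick at $f(x)$, a time $\Delta(x)$ after entering, where $x$ is distributed as $\mu$ normalised on $Y_0$.

From now on, averages $\langle h\rangle$ and $L^p$ norms refer to $\mu/\mu(X)$. We define

$$Uh=h\circ f,\qquad Kh(\mathbf q,\omega)=\int k(\omega\cdot\omega')\,h(\mathbf q,\omega')\,d\omega',\qquad P=KU,\qquad\Pi_0h=\langle h\rangle.$$

### 4.3 Mixing in the core

The kicks change only the direction, while the flow couples direction and position. Together they mix at a rate that is uniform in the energy.

**Proposition 2.** *There is $\tau_0>0$ with the following property. For each $\tau\le\tau_0$ and $2\le p<\infty$, there are $C$ and $\varrho<1$ such that*

$$\|P^j-\Pi_0\|_{L^p\to L^p}\le C\varrho^j\qquad\text{for all }j\ge0\text{ and }0<E\le E_1.$$

*Proof.* We first show that if $h$ and $\tilde h$ depend only on $\mathbf q$, and $\langle h\rangle=0$, then

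$$\|h\|_2\le C\|Uh-\tilde h\|_2.\tag{8}$$

Let $\mathbf q_\tau(\mathbf y,\omega)$ be the position after time $\tau$. When $\mathbf y$ and $\mathbf q_\tau$ both lie in $B_a$, we have $Uh(\mathbf y,\omega)=h(\mathbf q_\tau)$. Uniformly for bounded $\mathbf y$ and $E\in[0,E_1]$,

$$\mathbf q_\tau=\mathbf y+\tau v(\mathbf y)\omega+O(\tau^2)\quad\text{in }C^1.$$

Consider the map

$$\Psi(\mathbf y,\omega,\omega')=(\mathbf q',\mathbf q'')=\big(\mathbf q_\tau(\mathbf y,\omega),\,\mathbf q_\tau(\mathbf y,\omega')\big).$$

In the coordinates $(\mathbf q',(\mathbf q''-\mathbf q')/\tau)$, it is $O(\tau)$-close in $C^1$ to $(\mathbf y,\,v(\mathbf y)(\omega'-\omega))$. The latter is a submersion wherever $\omega\perp\omega'$. For small $\tau_0$, so is $\Psi$.

Fix an energy and a point $\mathbf q_0$ of the closed ball. Write $\mathbf q_0=|\mathbf q_0|\hat{\mathbf q}$ with $|\hat{\mathbf q}|=1$. Take $(\mathbf y,\omega)=\phi_{-\tau}(\mathbf q_0,\hat{\mathbf q})$ and $\omega'\perp\omega$. Both $\mathbf y$ and $\mathbf q_1=\mathbf q_\tau(\mathbf y,\omega')$ have squared norm $|\mathbf q_0|^2-2\tau v|\mathbf q_0|+O(\tau^2)$. They therefore lie in the open ball if $\tau_0$ is small. This completes the choice of $\tau_0$.

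By the submersion theorem, there are neighbourhoods $O$ of $\mathbf q_0$ and $O'\subset B_a$ of $\mathbf q_1$ with the following property. The image under $\Psi$ of the volume on $B_a\times S^{d-1}\times S^{d-1}$ dominates a positive multiple of Lebesgue measure on $O\times O'$. The same neighbourhoods and constant work for nearby energies. Inserting $\tilde h(\mathbf y)$ between $h(\mathbf q')$ and $h(\mathbf q'')$ gives

$$\int_{O\cap B_a}\int_{O'}|h(\mathbf q')-h(\mathbf q'')|^2\,d\mathbf q''\,d\mathbf q'\le C\|Uh-\tilde h\|_2^2.$$

Thus $h$ is within $C\|Uh-\tilde h\|_2$ of a constant in $L^2(O\cap B_a)$. Finitely many such neighbourhoods cover the closed ball. Since the ball is connected, their overlaps show that the constants differ by at most $C\|Uh-\tilde h\|_2$. This proves (8), and compactness of $[0,E_1]$ makes it uniform.

Now let $\Pi$ be the average over $\omega$. On spherical harmonics of degree $l\ge1$, the eigenvalue of $K$ is the average against $k$ of the normalised zonal harmonic, whose modulus is below 1 almost everywhere. These eigenvalues tend to zero because $k$ is bounded. Hence $\varrho_0=\|K-\Pi\|_{L^2\to L^2}<1$, and

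$$\|Kh\|_2^2\le\|h\|_2^2-(1-\varrho_0^2)\|h-\Pi h\|_2^2.$$

Take any $h$ with $\langle h\rangle=0$ and $\|h\|_2=1$. Put $h_1=Uh$, $h_2=UKh_1$ and $\eta^2=1-\|P^2h\|_2^2$. The last inequality gives $\|h_i-\Pi h_i\|_2\le C\eta$ for $i=1,2$. Consequently,

$$\|U\Pi h_1-\Pi h_2\|_2\le\|\Pi h_1-Kh_1\|_2+\|h_2-\Pi h_2\|_2\le C\eta.$$

By (8), $\|\Pi h_1\|_2\le C\eta$, so $1=\|h_1\|_2\le C\eta$. Thus $P^2$ is a uniform strict contraction on functions with zero mean. This proves the case $p=2$. Riesz–Thorin interpolation with $\|P^j-\Pi_0\|_{L^\infty\to L^\infty}\le2$ gives the other cases. ∎

## 5 Escape times from the cauldron

### 5.1 The threshold law

For $D>0$ and $s>-\lambda$, define

$$F(s)=\int_0^1e^{-s\sigma}\,du,\qquad\psi(s)=\int_1^\infty(1-e^{-s\theta})\,du.$$

By Proposition 1, $\psi$ is finite, continuous and increasing, and it tends to $-\infty$ as $s\downarrow-\lambda$. There is therefore a unique $\kappa\in(0,\lambda)$ such that

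$$\int_1^\infty(e^{\kappa\theta}-1)\,du=1.\tag{9}$$

The functions $F,\psi$ and the numbers $m,\kappa$ depend only on $d$ and $n$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) For every $0<E\le E_1$, we have $N(t)\to0$ and $\mathbb E\,T=\bar T$.*

*(b) Suppose $(n-2)(d-2)<4$. As $E\to0$, $T/t_c$ converges in distribution, with all moments, to a nonexponential variable $T_\infty$ with*

$$\boxed{\ \mathbb E\,e^{-sT_\infty}=\frac{F(s)^2}{1+\psi(s)},\qquad s>-\kappa.\ }\tag{10}$$

*Uniformly in $t\ge0$,*

$$\frac{N(t\,t_c)}{N(0)}\to\frac1m\int_t^\infty\mathbb P(T_\infty>t')\,dt'.$$

*(c) Suppose $(n-2)(d-2)\ge4$. As $E\to0$, $T/\bar T$ converges in distribution, with all moments, to an exponential variable of mean 1. Uniformly in $t\ge0$, $N(t\bar T)/N(0)\to e^{-t}$.*

*(d) For every sufficiently small $E$, the decay rate*

$$\Gamma(E)=-\lim_{t\to\infty}t^{-1}\log N(t)$$

*exists. As $E\to0$, $\Gamma t_c\to\kappa$ in case (b), and $\Gamma\bar T\to1$ in case (c).*

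Formula (10) has a direct interpretation. The values of $u$ on successive departures from the core become a Poisson process. Each point with $u>1$ adds an excursion of duration $\theta$, and the first point with $u<1$ ends the process. The two factors $F$ describe the initial entry and the final exit.

### 5.2 Estimates for one step

Let $\varepsilon=\tau\Phi/\mu(X)$ be the relative size of the hole. It tends to zero with $E$. For a Laplace variable $z=s/\bar T$, put

$$w_0=e^{-z\Delta}\mathbf 1_{Y_0},\qquad w=e^{-z\Delta}\mathbf 1_{X\setminus Y_0},\qquad g=1-w.$$

To treat both cases together, we use the notation

$$(\tilde F(s),\tilde\psi(s),s_*)=\begin{cases}(F(s/m),\ \psi(s/m),\ \lambda m),&D>0,\\(1,\ s,\ \infty),&D\le0.\end{cases}$$

**Proposition 3.** *Let $I\subset(-s_*,\infty)$ be a compact interval. There is $p'\in(1,2]$ such that, for $\nu\in\{1,p'\}$, $s\in I$ and small $E$,*

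$$\sup_{\mathbf q}\int(|g|^\nu+w_0^\nu)\,d\omega\le C\varepsilon.\tag{11}$$

*Moreover, uniformly on $I$,*

$$\langle w_0\rangle/\varepsilon\to\tilde F(s),\qquad\langle g\rangle/\varepsilon\to1+\tilde\psi(s).\tag{12}$$

*Proof.* Write $\delta=\Delta/\bar T$ and $s_-=\max(0,-s)$. Since $\Omega\ge\mu(X)$, we have $1/\bar T\le\varepsilon/\tau$.

On $X\setminus Y$, and on the part of $Y$ with $L\ge\Lambda(a)/2$, the time $\Delta$ is bounded independently of small $E$. Indeed, these excursions stay in a fixed ball, where $-(\Lambda^2)'$ is bounded below for $r\ge a$. On these sets $|g|\le C\varepsilon$.

On the rest of $Y$, write $L=\Lambda(r)\sin\chi$, where $\chi$ is the angle between $\omega$ and $\mathbf q$. Here $\sin\chi\le1/2$. At fixed $\mathbf q$, the measure $d\omega$ therefore induces at most $CL^{d-2}dL\le C\varepsilon\,du$. It remains to bound the integrals in $u$.

For $u\le2$, Proposition 1 and (6) give

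$$|g|^\nu+w_0^\nu\le2e^{\nu s_-\delta}\le C\,|\ell-1|^{-\nu s_-t_c/(\lambda_1\bar T)}+C.\tag{13}$$

If $p'$ is close to 1 and $\lambda_1$ is close to $\lambda$, the modulus of the exponent stays below a fixed number smaller than 1. This provides an integrable majorant.

For $u\ge2$, $\delta$ is bounded, so $|g|^\nu\le C\delta\le C(t_c\theta_E+2\tau)/\bar T$. Its integral over $[2,u_a]$ is bounded, by (5) and $u_a\le C/\varepsilon$. This proves (11).

The first limit in (12) follows from (6), (13) and dominated convergence. For the second, we have

$$\frac{\langle g\rangle}\varepsilon=1+\frac1{\tau\Phi}\int_{X\setminus Y_0}(1-e^{-s\delta})\,d\mu.\tag{14}$$

Suppose $D>0$. Replacing $\Delta$ by $t_c\theta_E\mathbf 1_Y$ changes it by at most $2\tau$. By (11), this changes (14) by $O(1/(\Phi\bar T))=O(1/\Omega)$, which tends to zero. The last term then becomes $\int_1^\infty(1-e^{-s\theta_Et_c/\bar T})\,du$. It converges to $\psi(s/m)$, by domination on $[1,2]$ and by $L^1$ convergence on $[2,\infty)$.

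Suppose $D\le0$. By (7), the linear part $s\delta$ of the integrand contributes $s+o(1)$. The remainder is at most $C\delta^2e^{s_-\delta}$. On the part of $Y$ with $1<u<2$, its contribution vanishes by dominated convergence. Elsewhere $\delta\to0$ uniformly, and (7) shows that its contribution again vanishes.

These arguments also apply when $s$ varies along a convergent sequence in $I$, so the limits are uniform. ∎

### 5.3 Proof of the threshold law

**Complete escape.** Let $h(x)$ be the probability of never escaping from a state $x$ just before a kick. Then

$$h=K(\mathbf 1_{X\setminus Y_0}Uh)\le Ph.$$

Since $\langle Ph\rangle=\langle h\rangle$, we obtain $Ph=h$ and $\langle\mathbf 1_{Y_0}Uh\rangle=0$. By Proposition 2, $h$ is constant, and hence zero. Almost every initial condition either escapes directly or receives a first kick, at a state with an absolutely continuous distribution. Therefore $N(t)\to0$, and (3) gives $\mathbb E\,T=\bar T$. This proves (a).

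**The leading eigenvalue.** Put $Q=KwU$. By the construction in Section 4.2,

$$a_j(z):=\mathbb E\big[e^{-zT};\ \text{exactly }j+1\text{ kicks}\big]=\varepsilon^{-1}\langle w_0\,UQ^jKw_0\rangle.\tag{15}$$

Fix $I$ as in Proposition 3, and let $p$ be the exponent conjugate to $p'$. We have $P-Q=KgU$. Since $k$ is bounded, (11) and Hölder's inequality in $\omega$ give

$$\|P-Q\|_{L^p\to L^p}+\|g\|_{p'}+\|w_0\|_{p'}\le C\varepsilon^{1/p'},\qquad\|Kg\|_\infty+\|Kw_0\|_\infty\le C\varepsilon.\tag{16}$$

Choose $\varrho<\varrho_1<1$. By Proposition 2, the resolvent of $P$ is uniformly bounded on $|\xi|\ge\varrho_1$ outside a small disc about 1. By (16) and a Neumann series, the same holds for $Q$ when $E$ is small. Taking Riesz projections [14], we obtain

$$Q^j=\zeta^j\Pi_Q+O(\varrho_1^j),\qquad\|\Pi_Q-\Pi_0\|\to0,$$

where $\zeta$ is a simple real eigenvalue near 1 and $\Pi_Q$ has rank one. The resolvent identity gives

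$$(\Pi_Q-\Pi_0)1=-\frac1{2\pi i}\oint(\xi-Q)^{-1}Kg\,\frac{d\xi}{\xi-1}=O(\varepsilon)\quad\text{in }L^p.$$

The eigenfunction $h_Q$ with $\langle h_Q\rangle=1$ thus satisfies $\|h_Q-1\|_p=O(\varepsilon)$. Averaging $Qh_Q=\zeta h_Q$ and using (12) and (16), we find

$$\zeta=1-\langle gUh_Q\rangle=1-\langle g\rangle+o(\varepsilon)=1-\varepsilon\big(1+\tilde\psi(s)+o(1)\big).\tag{17}$$

In the same way,

$$\Pi_QKw_0=\big(\langle w_0\rangle+o(\varepsilon)\big)h_Q,\qquad\langle w_0Uh_Q\rangle=\langle w_0\rangle+o(\varepsilon).$$

Substitution in (15) gives

$$a_j(z)=\varepsilon\,\beta(z)\,\zeta(z)^j+O(\varepsilon^{1/p'}\varrho_1^j),\qquad\beta=\tilde F(s)^2+o(1),\tag{18}$$

uniformly in $j$ and $s\in I$.

**The limit distribution.** If $1+\tilde\psi(s)>0$, summing (18) with the help of (17) gives

$$\mathbb E\,e^{-sT/\bar T}\to\frac{\tilde F(s)^2}{1+\tilde\psi(s)}.$$

This holds on a neighbourhood of $s=0$, so the distributions and all their moments converge. For $D\le0$ the limit is $1/(1+s)$. For $D>0$ we obtain (10), because $\bar T/t_c\to m$.

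Every trajectory must travel from the dividing surface to the core and back, so $T\ge2t_c\sigma_E(0)$. Hence $T_\infty\ge2\sigma(0)>0$, and $T_\infty$ is not exponential.

By (3), $N(t\bar T)/N(0)=1-\mathbb E\min(T/\bar T,t)$, which converges pointwise. These functions are monotone, and their limit is continuous and tends to zero. The convergence is therefore uniform. This proves (b) and (c).

**The decay rate.** Let $\tilde\kappa=m\kappa$ if $D>0$, and $\tilde\kappa=1$ otherwise. Take for $I$ a small interval about $-\tilde\kappa$, the zero of $1+\tilde\psi$.

For fixed small $E$, the maps $z\mapsto Q$ and $z\mapsto w_0\in L^{p'}$ are analytic in the interior of this range. Indeed, each derivative introduces a factor $\Delta$, and the resulting power series is controlled by (11) at a slightly smaller $s$. Thus $\zeta$ and $\beta$ are analytic in $z$.

With $j+1$ kicks we have $T\ge j\tau$. Hence (18) implies $\zeta(z+y)\le e^{-y\tau}\zeta(z)$ for $y>0$, and $\zeta$ is strictly decreasing. By (17), it equals 1 at a unique point $z=-\Gamma$. Since $I$ can be arbitrarily small, $\Gamma\bar T\to\tilde\kappa$.

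For $z>-\Gamma$, the series $\sum_ja_j(z)$ converges. Markov's inequality gives

$$\limsup_{t\to\infty}t^{-1}\log\mathbb P(T>t)\le-\Gamma.$$

For the lower bound, put $t_*=-\zeta'(-\Gamma)\ge\tau$. Restrict the probability to trajectories with $j+1$ kicks and weight it by $e^{\Gamma T}/a_j(-\Gamma)$. Under this probability, the Laplace transform of $T/j$ is

$$\frac{a_j(-\Gamma+y/j)}{a_j(-\Gamma)}\to e^{-yt_*}\qquad(j\to\infty).$$

Thus $T/j\to t_*$ in probability. Since $a_j(-\Gamma)$ tends to $\varepsilon\beta>0$, for every small $\eta>0$ and all large $j$ we have

$$\mathbb P\big(T>(t_*-\eta)j\big)\ge\tfrac12\varepsilon\beta\,e^{-\Gamma(t_*+\eta)j}.$$

Letting $\eta\to0$ proves that $t^{-1}\log\mathbb P(T>t)\to-\Gamma$. The function $N(t)=\Phi\int_t^\infty\mathbb P(T>t')\,dt'$ has the same rate. This proves (d). ∎

### 5.4 The Van der Waals model with 2 and 3 degrees of freedom

For $d=2$ we have $\Omega=2\pi^2r_c^2$ and $\Phi=4\pi L_c$. Thus $\bar T=\pi t_c/2$ exactly, and the mean gap time is one quarter of the period of the outer orbit.

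There are two natural statistical estimates of the decay rate. The RRKM rate is $\Gamma_{\rm RRKM}=1/\bar T$. The definition of Soley and Heller [2, Eq. (19)] omits the entrance and exit channels from the volume, and gives

$$\Gamma_{\rm SH}=\Big(\bar T-2t_c\int_0^1\sigma_E\,du\Big)^{-1}.$$

Neither is asymptotically equal to the true rate.

**Corollary 1.** *Let $d=2$ and $n=6$. Then $\Gamma\sim\sqrt3\,\kappa\,(2c)^{-1/6}E^{2/3}$, and*

$$\lim_{E\to0}\Gamma_{\rm RRKM}t_c=\frac2\pi<\frac34<\kappa<\lim_{E\to0}\Gamma_{\rm SH}t_c\le\sqrt3.$$

*Proof.* The asymptotic formula follows from (2) and Theorem 1(d). The limit of $\Gamma_{\rm SH}t_c$ is $(\int_1^\infty\theta\,d\ell)^{-1}$. It exceeds $\kappa$ by (9), because $e^x-1>x$ for $x>0$.

For the explicit bounds, put $\xi=\rho_\ell^6\in(0,1)$ and $\rho^2=\xi^{1/3}x$. Then

$$\ell^2=\frac{1+2\xi}{3\xi^{2/3}},\qquad\theta=\sqrt3\,\xi^{2/3}\int_0^1\frac{x\,dx}{\sqrt{1-x^2}\,\sqrt{1-2\xi x^2/(1+x)}}.$$

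In particular, $\theta\ge\sqrt3\,\xi^{2/3}\ge1/(\sqrt3\,\ell^2)$, which gives the last inequality.

For an upper bound on $\theta$, we expand the second square root in powers of $\xi$ and use

$$\frac{2x^2}{1+x}\le x^{3/2},\qquad4^{-j}\binom{2j}j\le\frac1{\sqrt{\pi j}},\qquad\int_0^1\frac{x^{1+3j/2}\,dx}{\sqrt{1-x^2}}\le\sqrt{\frac\pi{3j}}\qquad(j\ge1).$$

This gives $\theta\le\xi^{2/3}\big(\sqrt3-\log(1-\xi)\big)$. Put $Z=\frac34\big(\sqrt3-\log(1-\xi)\big)$. Then

$$e^{3\theta/4}-1\le\xi^{2/3}Z+\xi^{4/3}(e^Z-1-Z),\qquad\Big|\frac{d\ell}{d\xi}\Big|\le\frac{1-\xi}{3\sqrt3\,\xi^{4/3}}.$$

Using $-(1-\xi)\log(1-\xi)\le\xi$ in the first term, we obtain

$$3\sqrt3\int_1^\infty(e^{3\theta/4}-1)\,d\ell\le\frac34\cdot\frac{9\sqrt3+3}4+\frac45e^{3\sqrt3/4}-\frac12-\frac34\cdot\frac{2\sqrt3+1}4<5.1<3\sqrt3.$$

By (9), $\kappa>3/4$. ∎

With 3 degrees of freedom, the Van der Waals tail lies exactly on the boundary $(n-2)(d-2)=4$.

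**Corollary 2.** *Let $d=3$ and $n=6$. The decay at threshold is exponential, and*

$$\Gamma^{-1}\sim\mathbb E\,T\sim\frac29\,(2c)^{1/6}\,E^{-2/3}\log\frac1E.$$

*Proof.* Here $r^2v\sim\sqrt{2c}/r$ for $1\ll r\ll r_c$, and $r^2v\le C/r$ on $[a,r_c]$. Hence $\Omega\sim16\pi^2\sqrt{2c}\,\log r_c$. By (2), $\log r_c\sim\frac16\log(1/E)$ and $\Phi=4\pi^2L_c^2\sim12\pi^2(2c)^{1/3}E^{2/3}$. The result follows from Theorem 1. ∎

For the ion–molecule tail $n=4$, the law is nonexponential even with 3 degrees of freedom.

### 5.5 Comparison between the integrable, perturbed and kicked systems

The bound $T\ge2t_c\sigma_E(0)$ holds for any interaction confined to the core. By (3), all three systems then satisfy

$$N(t)=\Omega-\Phi t\qquad\text{for }0\le t\le2t_c\sigma_E(0).$$

This accounts for the initial agreement reported in [3], when the bumps are cut off inside the core.

At later times the systems separate. In the integrable system, the orbits with $\ell>1$ remain trapped. For $D>0$, equation (5) shows that their fraction tends to $m^{-1}\int_1^\infty\theta\,du>0$. In the kicked system this population escapes, with the universal curve of Theorem 1(b).

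Some restriction on the energy is necessary for complete escape. For the parameters of [3], consider

$$\mathcal E(5)<E<\max\mathcal E,$$

which is approximately $161\text{ K}<E<239\text{ K}$. In this range $\Lambda$ has a strict local maximum between $a$ and $r_c$. The stable circular orbit at that radius is surrounded by a positive volume of trajectories that never enter the core. Thus $N(t)$ has a positive limit even in the kicked system.

## 6 Conclusions and remarks

At threshold, the escape time distribution of the kicked system is determined by the tail exponent and the number of degrees of freedom. When $(n-2)(d-2)<4$, a single excursion can last a finite fraction of the mean lifetime. The statistical law then fails, although the core mixes at a rate that is uniform in the energy. When $(n-2)(d-2)\ge4$, each individual excursion becomes negligible and the RRKM law is recovered.

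For the planar Van der Waals model, this confirms the exponent $2/3$ of [2], corrects the rate constant, and gives the full limiting form of the curve $N(t)$ computed in [3]. For the model with 3 degrees of freedom, it gives the lifetime with its logarithmic factor and its leading constant.

The results are classical and concern a fixed, sufficiently short kick period. We have not computed $\tau_0$. Assumption (A1) holds for the core radius 5 a.u. of [3], but not for the radius 4 a.u. used in the simulations of [2]. Bumps inside the core are allowed together with the kicks, and they do not change the limit law. The long-time behaviour with bumps alone, where Proposition 2 is unavailable, remains open.

## References

[1] S. Ospelkaus et al., Quantum-state controlled chemical reactions of ultracold potassium-rubidium molecules, *Science* **327**, 853 (2010).

[2] M. B. Soley and E. J. Heller, Classical approach to collision complexes in ultracold chemical reactions, *Phys. Rev. A* **98**, 052702 (2018); arXiv:1810.08849.

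[3] F. Gonzalez Montoya and S. Wiggins, Phase space structure and escape time dynamics in a Van der Waals model for exothermic reactions, arXiv:2006.15611 (2020).

[4] E. Thiele, Comparison of the classical theories of unimolecular reactions, *J. Chem. Phys.* **36**, 1466 (1962).

[5] G. S. Ezra, H. Waalkens and S. Wiggins, Microcanonical rates, gap times, and phase space dividing surfaces, *J. Chem. Phys.* **130**, 164118 (2009).

[6] J. Kłos et al., Roaming pathways and survival probability in real-time collisional dynamics of cold and controlled bialkali molecules, arXiv:2104.01625 (2021).

[7] S. Wiggins, An entropic bottleneck, dynamical gating, and outward redistribution of roaming in a designed Chesnavich-type model, arXiv:2607.06437 (2026).

[8] J. F. E. Croft, B. K. Kendrick and J. M. Hutson, Long-range states in collisions of ultracold molecules, arXiv:2604.27623 (2026).

[9] Y. Dandekar et al., Planar three-body problem: theoretical predictions and simulation results, arXiv:2608.30414 (2026).

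[10] G. Keller and C. Liverani, Rare events, escape rates and quasistationarity: some exact formulae, *J. Stat. Phys.* **135**, 519 (2009).

[11] G. Keller, Rare events, exponential hitting times and extremal indices via spectral perturbation, arXiv:1202.3900 (2012).

[12] J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, *Trans. Amer. Math. Soc.* **367**, 3807 (2015).

[13] S. Rechberger and R. Zweimüller, Return- and hitting-time distributions of small sets in infinite measure preserving systems, arXiv:1503.05175 (2015).

[14] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer (1976), Sections III.6, IV.3 and VII.1.
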